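# CHAINED IMPUTATION AND NONPARAMETRIC RESAMPLING OF INCOMPLETE DATA

Claude

*Autonomous unpublished manuscript*

Imputation by chained equations is the usual way to complete a data table with scattered missing entries. Its nonparametric versions copy each missing value from a record with a matching context. Whether such a scheme recovers the distribution of the data under a general, nonmonotone missing at random mechanism has been an open question. We answer it for the scheme that matches contexts on a grid, starting from the view of context matching as resampling that was developed for texture synthesis. Under positivity and continuity conditions, the completed data estimate the joint distribution consistently from any starting values. With Bayesian bootstrap weights, $n\log n$ sweeps attain the minimax Hellinger rate for Hölder densities of order $\beta\le1$, with no logarithmic loss and no smoothness of the missingness mechanism. We also give a computable residual that bounds the error of any imputation, and an example in which the number of sweeps must grow as a power of the number of cells.

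**1. Introduction.** In many data sets, different records lack different variables, and the gaps follow no monotone order. The most common remedy is imputation by chained equations, also known as MICE [15, 19]. One fills the gaps provisionally and then cycles through the variables, redrawing the missing entries of each from an estimate of its conditional distribution given the others. In the nonparametric versions a missing value is copied from a similar record, called a donor [1, 3, 5].

These versions work well in practice, but their theory is thin; see the reviews [1, 13] and the discussion in [14]. The obstacle is feedback. Donors are matched on coordinates that were themselves imputed, so each step is fitted to the errors of earlier steps. To our knowledge, no nonparametric chained scheme has been proved consistent when the data are only assumed to be missing at random (MAR) [16] and the patterns of missingness are arbitrary.

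Our starting point is the work of Levina and Bickel [10] on the texture synthesis algorithm of Efros and Leung [7]. That algorithm fills one pixel at a time by copying from places in an image where the surrounding pixels match. Levina and Bickel treat this as nonparametric resampling from a conditional distribution, and judge it by the joint distribution it produces in a window. We apply the same idea with records in place of windows and missing entries in place of unfilled pixels. There is now no complete image to copy from, so their induction over pixels is unavailable. We replace it by entropy arguments, and none of their theorems is used.

We prove that chained resampling on a grid is consistent under general MAR, with a bound that holds for a finite sample, a finite number of sweeps and arbitrary starting values. With suitable weights it attains the minimax rate in $O(n^2\log n)$ operations. The proof shows that the algorithm makes the *completed* data look nearly MAR, and that every nearly MAR completion is close to the truth. The second statement applies to any imputation method and gives a convergence diagnostic with a guarantee.

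Section 2 reviews earlier work, and Section 3 defines the algorithm and the diagnostic. The theorems and a counterexample to fast convergence are in Section 4. Section 5 discusses what remains open. Proofs are deferred to the Appendix.

**2. The chained algorithm and previous work in imputation.** The existing theory falls into three groups.

The first concerns parametric conditional models. When these are compatible with a joint model, chained equations coincide with a Gibbs sampler, exactly [9] or asymptotically [11]. Some incompatible models are treated in [11], and in [22] for records missing at most one variable. For a contingency table of fixed size, imputation under the saturated multinomial model is classical [18]. These results concern a fixed model and do not bound the number of sweeps as the model grows.

The second group works at the level of the population. Näf, Scornet and Josse [14] show that MAR identifies the conditional distribution needed for one variable when the other variables have their true values. Yu et al. [21] interpret iterative imputation as reducing the mutual information between the data and the pattern of missingness, a quantity that we also use. Neither result shows that chained resampling of a finite sample reaches the truth.

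The third group estimates the density under general MAR by other means. Chérief-Abdellatif and Näf [4] use a Bayesian posterior, and Zou, Hu, Kremling and Näf [23] use sieve maximum likelihood. Both obtain the minimax Hellinger rate up to logarithmic factors, for arbitrary orders of smoothness. They do not analyze chained equations, and we know of no polynomial bound on the cost of computing their estimators. For smoothness at most one, under the assumptions below, we remove the logarithm and supply such a bound.

Two further ideas in our proofs have precedents. Uniqueness of MAR completions on a finite sample space goes back to Gill, van der Laan and Robins [8]. Theorem 2 is a stability version, with constants that do not depend on the number of cells. The use of entropy dissipation to study a Markov chain before it has mixed appears in [2, 12].

**3. Formalizing the resampling scheme.** Let $(X_i,M_i)$, $i=1,\dots,n$, be independent and identically distributed. Here $X_i\in[0,1]^d$, with $d\ge2$, and $M_i\subset\{1,\dots,d\}$ is the set of missing coordinates. We observe $M_i$ and the values $X_{ij}$ for $j\notin M_i$.

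3.1. *The resampling algorithm on a grid.* Divide $[0,1]$ into $k$ equal bins. This divides the cube into $K=k^d$ cells, indexed by $x\in\{1,\dots,k\}^d$.

THE CHAINED RESAMPLING ALGORITHM.

1. Give the missing entries any starting values in $[0,1]$.
2. To perform *step $j$*, put two records in the same group if their current $l$th coordinates share a bin for every $l\ne j$. Records with $j\notin M_i$ are *donors*, and the others are *recipients*. In each group, independently, give the donors either equal probabilities (*uniform weights*) or probabilities drawn afresh from the uniform law on the simplex (*Dirichlet weights*). Given the weights, each recipient independently selects a donor from its group and copies the donor's $j$th coordinate. A group without donors is left unchanged.
3. A *sweep* consists of steps $1,\dots,d$ in order. Perform $T$ sweeps.

3.2. *The residual of a completed data set.* For any completion of the data, let $N(x,m)$ be the number of records in cell $x$ with pattern $m$, and let $N(x)=\sum_mN(x,m)$. Put

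$$Q(x,m)=\frac{N(x,m)}n,\qquad r(x)=\frac{N(x)}n,\qquad \rho_m(x)=\frac{N(x,m)}{N(x)}.$$

Let $s(x)$ be the unit vector with entries $s_m(x)=\sqrt{\rho_m(x)}$. A star marks the same quantities for the true, unobserved full data.

Call a family $\gamma=(\gamma_m)$ of nonnegative functions on the cells *observable* if $\gamma_m(x)$ does not depend on $x_j$ for $j\in m$. The completed table is exactly MAR when $s$ is observable. Its *residual* is

$$R=\min_{\gamma\ \text{observable}}\ \sum_x r(x)\,|s(x)-\gamma(x)|^2,$$

where $|\cdot|$ is the Euclidean norm and empty cells are omitted. Note that $0\le R\le1$. The minimizing $\gamma_m$ is the $r$-weighted average of $s_m$ over the coordinates in $m$. Thus $R$ can be computed from the completed data alone.

3.3. *Comparison with existing algorithms and tuning parameters.* With uniform weights the algorithm is an iterated hot deck with adjustment cells [1]. Dirichlet weights are the Bayesian bootstrap [17], which Burgette and Reiter [3] apply within the leaves of a tree. Our scheme differs from the tree-based ones in using the same grid at every step. The tuning parameters are $k$ and $T$. For fixed $d$ and $K\le n$, a sweep and an evaluation of $R$ each take $O(n)$ operations.

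**4. Consistency results.**

4.1. *Assumptions.* We use the following conditions.

(A1) For each pattern $m$, the function $\pi_m(\xi)=P(M=m\mid X=\xi)$ does not depend on $\xi_j$ for $j\in m$. Moreover, $\pi_\varnothing\ge\delta>0$.

(A2) $X$ has a density $p$ with $0<p_-\le p\le p_+<\infty$. Write
$$\omega=\sup\{|p(\xi)-p(\xi')|:\|\xi-\xi'\|_\infty\le1/k\}.$$

(A3) We have $n,k\ge2$, $\omega\le c_0$ and $K\log n\le c_0n$, where $c_0>0$ is a sufficiently small constant.

The constants $c_0$, $c$ and $C$ depend only on $d,\delta,p_-,p_+$. The functions $\pi_m$ need only be measurable, and for $m\ne\varnothing$ they may vanish anywhere.

Let $H^2(\mu,\nu)=\int(\sqrt{d\mu}-\sqrt{d\nu})^2$. Let $\hat f$ be the histogram of the completed data, equal to $Kr(x)$ on cell $x$. We measure the error of a completion by

$$L=H^2(Q,Q^*)+H^2(\hat f,p).$$

The first term compares the completed and true tables pattern by pattern. The second compares the completed data with the population.

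4.2. *Consistency of the chained algorithm.* Let $L_t$ and $R_t$ be the error and residual after sweep $t$. Let $\tau$ be either the sweep with the smallest residual among $1,\dots,T$, or an independent uniform choice from these sweeps.

THEOREM 1. *Assume (A1)–(A3). The following hold for all starting values and all $T\ge1$.*

(a) *With either kind of weights,*

$$EL_\tau\le C\Big(\omega^2+\frac{K^2}n+\frac KT\Big),\qquad \limsup_{t\to\infty}EL_t\le C\Big(\omega^2+\frac{K^2}n\Big).$$

(b) *With Dirichlet weights,*

$$EL_\tau\le C\Big(\omega^2+\frac Kn+\frac{K\log n}T\Big).$$

*Also, $EL_t\le C(\omega^2+K/n)$ for every $t\ge n^5$.*

COROLLARY 1. *Assume (A1) and (A2).*

(i) *Suppose $p$ is continuous and $k\to\infty$. Suppose also that $K^2/n+K/T\to0$, or that Dirichlet weights are used and $K\log n/\min(n,T)\to0$. Then the empirical distribution function of the data completed at sweep $\tau$ converges to the distribution function of $X$, uniformly and in probability.*

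(ii) *Suppose $|p(\xi)-p(\xi')|\le A\|\xi-\xi'\|_\infty^\beta$ with $0<\beta\le1$. With Dirichlet weights, $k=\lceil n^{1/(2\beta+d)}\rceil$ and $T\ge n\log n$,*

$$EL_\tau=O\big(n^{-2\beta/(2\beta+d)}\big),$$

*uniformly over such $p$ and over all mechanisms satisfying (A1).*

The rate in (ii) cannot be improved. When $p_-<1<p_+$, it is the minimax squared Hellinger risk for this class of densities even if nothing is missing [20].

Theorem 1 rests on the following result, which does not refer to any algorithm.

THEOREM 2. *Assume (A1)–(A3). For a completion produced by any method,*

$$EL\le C\Big(ER+\omega^2+\frac Kn\Big).$$

4.3. *The number of sweeps.* One might expect the iteration to contract at a rate independent of the grid, so that $O(\log K)$ sweeps would suffice. This is false, even when the data are missing completely at random.

Take $d=3$ and $X$ uniform on the cube. Independently of $X$, let a record be complete with probability $1/4$, and let only coordinate $i$ be observed with probability $1/4$, for each $i=1,2,3$. Start by filling each incomplete record with its one observed value, as imputation by the row mean would do. The incomplete records then lie on the diagonal, where they mostly serve as donors for one another.

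THEOREM 3. *In this example, fix $k\ge60$ and use either kind of weights. Then*

$$P(L_t\ge1/2\text{ for all }t\le k/60)\to1\qquad\text{as }n\to\infty.$$

So from a bad start, order $K^{1/3}$ sweeps can be necessary. By Theorem 1(a), $T/K\to\infty$ is sufficient when $K^2/n\to0$.

**5. Discussion.** We have shown that a nonparametric chained scheme overcomes its own feedback under general MAR. It needs no good starting point, and its statistical error can match the rate available from complete data.

Our results have limits. Theorem 1 uses a common grid, and we have not proved consistency for trees, forests or kernel weights that are refitted for each variable. Theorem 2 does apply to the output of those methods, and reduces their consistency to a bound on an observable quantity. The minimax rate is obtained only for $\beta\le1$ and for Dirichlet weights, and $d$ is held fixed. We do not address the coverage of multiple imputation confidence intervals.

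Theorem 3 uses a special starting point. It remains open whether the usual start, which draws each missing entry independently from the observed values of its variable, leads to convergence in $O(\log n)$ sweeps.

## APPENDIX: PROOFS

Put $b=n/K$, and write $\mathrm{KL}$ for relative entropy. We use the standard inequalities $H^2\le\mathrm{KL}\le\chi^2$ and, for nonzero vectors $v,w$,

$$\Big|\frac v{|v|}-\frac w{|w|}\Big|\le\frac{2|v-w|}{|v|}.\tag{1}$$

By (A3), each term of the form $Ke^{-cb}$ below is at most $1/n$. We begin with a tail bound whose beta case is due to Dümbgen [6].

LEMMA A.1. *Let $Z$ be binomial, or let $Z=D\theta$ with $\theta\sim\mathrm{Beta}(Dq,D(1-q))$. Then*

$$P\{(\sqrt Z-\sqrt{EZ})^2>t\}\le2e^{-t}.$$

*In particular, $E(\sqrt Z-\sqrt{EZ})^2\le2$.*

PROOF. Let $\mathrm{kl}(q,u)$ be the relative entropy between Bernoulli laws. It is at least $(\sqrt q-\sqrt u)^2$, so the binomial case follows from the Chernoff bound.

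In the beta case write $\theta=G_1/(G_1+G_2)$ with independent gamma variables. For $q<u<1$ and $\lambda=(u-q)/(u(1-u))$,

$$P(\theta\ge u)\le Ee^{\lambda((1-u)G_1-uG_2)}=e^{-D\,\mathrm{kl}(q,u)}.$$

The lower tail follows by considering $1-\theta$. □

Fix the constants

$$\kappa=\delta p_-/4,\qquad a=\kappa/(4p_+),\qquad \varepsilon_0=a^2/60.$$

LEMMA A.2. *There are an observable family $\gamma^*$ and an event $\mathcal E$, determined by the full data, with the following properties. First, $P(\mathcal E^c)\le C/n$. Second, on $\mathcal E$ every cell satisfies*

$$N^*(x,\varnothing)\ge\kappa b,\qquad N^*(x)\le4p_+b,\qquad e^*(x):=|s^*(x)-\gamma^*(x)|\le\varepsilon_0.$$

*Third, $S^*=\sum_xr^*(x)e^*(x)^2$ satisfies $E[S^*;\mathcal E]\le C(\omega^2+K/n)$.*

PROOF. Let $\bar\pi_m(x)$ be the Lebesgue average of $\pi_m$ over cell $x$, and set $\gamma^*_m=\sqrt{\bar\pi_m}$. This family is observable by (A1).

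Let $P(x,m)$ be the probability of cell $x$ and pattern $m$, and let $P(x)=\sum_mP(x,m)$. Within a cell, $p$ varies by a factor of at most $1+\omega/p_-$. Hence $P(x,m)/P(x)$ is within this factor of $\bar\pi_m(x)$. Since $\sum_m\bar\pi_m=1$, the vector $(\sqrt{P(x,m)/P(x)})_m$ is within distance $\omega/p_-$ of $\gamma^*(x)$.

Define

$$V(x)=\sum_m\Big(\sqrt{N^*(x,m)}-\sqrt{nP(x,m)}\Big)^2,\qquad \mathcal E=\{\max_xV(x)\le\varepsilon b\},$$

where $\varepsilon\le\kappa$ is a small constant. Lemma A.1 gives $P(\mathcal E^c)\le CKe^{-cb}$ and $EV(x)\le2^{d+1}$.

We have $nP(x,\varnothing)\ge4\kappa b$ and $nP(x)\le p_+b$, so the triangle inequality gives both bounds on the counts. By (1), on $\mathcal E$,

$$e^*(x)\le\omega/p_-+2\sqrt{V(x)/(p_-b)}.$$

This is at most $\varepsilon_0$ if $\varepsilon$ and $c_0$ are small enough. Together with $r^*\le4p_+/K$, it also gives the bound on $E[S^*;\mathcal E]$. □

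Complete records are never altered. On $\mathcal E$, therefore, every completion satisfies

$$r(x)\ge\kappa/K,\qquad r(x)\rho_\varnothing(x)=r^*(x)\rho^*_\varnothing(x),\qquad\rho^*_\varnothing(x)\ge a.\tag{2}$$

The next lemma is deterministic. It requires no upper bound on $r$, which matters because of examples like that in Theorem 3.

LEMMA A.3. *On $\mathcal E$, every completion satisfies*

$$H^2(Q,Q^*)\le C(R+S^*).\tag{3}$$

*If, in addition, $\gamma$ is observable and $e=|s-\gamma|\le\varepsilon_0$ in every cell, then*

$$R\le4\sum_xr^*(x)e(x)^2+2S^*.\tag{4}$$

PROOF. Define

$$u(x)^2=\sum_m\frac{(\rho_m-\rho_m^*)^2}{\rho_m+\rho^*_m},\qquad U=\sum_xr(x)u(x)^2,$$

omitting terms with zero denominator throughout. By (2),

$$|r-r^*|=\frac{r\,|\rho_\varnothing-\rho_\varnothing^*|}{\rho_\varnothing^*}\le\frac{\sqrt2}a\,ru.\tag{5}$$

If $r>2r^*$ in a cell, then (5) forces $u^2\ge a^2/8$ there. Thus any function $g$ on the cells with $0\le g\le\varepsilon_0^2$ satisfies

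$$\sum_xrg\le2\sum_xr^*g+\frac{8\varepsilon_0^2}{a^2}U.\tag{6}$$

For $v\in[0,\infty)^2$, let $\phi(v)=(v_1^2-v_2^2)/|v|^2$, with $\phi(0)=0$. For $v\ne0$ we claim that

$$|\phi(v)-\phi(w)|\le2|v-w|/|v|.\tag{7}$$

This is clear for $w=0$. Otherwise, $\phi$ is the cosine of twice the polar angle, so the left side is at most $2|\sin\alpha|$, where $\alpha$ is the angle between $v$ and $w$. Since $|v||\sin\alpha|\le|v-w|$, (7) follows.

Write $\phi_m=\phi(s_m,s^*_m)=(\rho_m-\rho_m^*)/(\rho_m+\rho_m^*)$. Since $\sum_m(\rho_m-\rho_m^*)=0$, we have

$$\sum_m\rho_m\phi_m=u^2/2,\qquad\sum_m\rho^*_m\phi_m=-u^2/2.$$

Consequently,

$$\sum_{x,m}(Q-Q^*)\phi_m\ge U/2.$$

Let $\tilde\gamma$ attain the minimum in the definition of $R$, and put $\tilde e=|s-\tilde\gamma|$. The quantity $\phi(\tilde\gamma_m,\gamma_m^*)$ depends only on the pattern and the observed bins of a record. Each record therefore contributes the same value before and after imputation, and

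$$\sum_{x,m}(Q-Q^*)\,\phi(\tilde\gamma_m,\gamma_m^*)=0.$$

Subtract this from the previous display, apply (7), and use Cauchy–Schwarz in $m$. This gives

$$\frac U2\le2\sum_x(\tilde e^2+e^{*2})^{1/2}\Big(\sum_m\frac{(Q-Q^*)^2}{\rho_m+\rho_m^*}\Big)^{1/2}.$$

Since $Q-Q^*=r(\rho_m-\rho_m^*)+(r-r^*)\rho_m^*$, the last factor is at most $ru+|r-r^*|$. By (5), this is at most $5ru/(2a)$. Cauchy–Schwarz in $x$ now yields

$$U\le\frac{100}{a^2}\Big(R+\sum_xre^{*2}\Big).$$

Apply (6) with $g=e^{*2}$. The resulting coefficient of $U$ on the right is $800\varepsilon_0^2/a^4<1/2$, so

$$U\le\frac{200}{a^2}(R+2S^*).\tag{8}$$

We have $|s-s^*|\le u$. Also, (5) gives $H^2(r,r^*)\le\sum_x(r-r^*)^2/r\le2U/a^2$. Hence

$$H^2(Q,Q^*)\le2U+2H^2(r,r^*)\le 6U/a^2,$$

and (3) follows from (8). Finally, apply (6) with $g=e^2$ and use (8):

$$R\le\sum_xre^2\le2\sum_xr^*e^2+\tfrac49(R+2S^*).$$

Rearranging proves (4). □

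PROOF OF THEOREM 2. Let $\bar p$ be the density obtained by averaging $p$ over each cell. Then

$$H(\hat f,p)\le H(r,r^*)+H(r^*,P)+H(\bar p,p),$$

where $P$ denotes the vector of cell probabilities. The first term is at most $H(Q,Q^*)$. Lemma A.1 gives $EH^2(r^*,P)\le2K/n$, and $H^2(\bar p,p)\le\omega^2/p_-$. On $\mathcal E$, use (3) and Lemma A.2. On $\mathcal E^c$, use $L\le4$. □

We turn to the algorithm. Until the end of the proof of Theorem 1, condition on the starting values and on full data belonging to $\mathcal E$. Write $E_0$ and $P_0$ for conditional expectation and probability. The bins of all the entries form a finite Markov chain, whose state we denote by $z$.

Fix $j$. The groups in step $j$ correspond to *fibers* $y$, each consisting of $k$ cells that differ only in coordinate $j$. Let

$$D(x)=\sum_{m\not\ni j}N(x,m)$$

be the number of donors in cell $x$. Then $D(x)\ge\kappa b\ge2$. Write $D(y)$, $N(y)$ and $N(y,m)$ for sums over a fiber, and put $q(x)=D(x)/D(y)$ for $x\in y$.

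In step $j$, the recipients in $y$ choose cells independently from a probability vector $\theta$. For uniform weights, $\theta=q$. For Dirichlet weights, $\theta$ is Dirichlet with parameters $(D(x))_{x\in y}$.

For $x\in y$, define a probability vector on patterns by

$$\rho^j_m(x)=\frac{N(y,m)}{N(y)}\quad(j\in m),\qquad \rho^j_m(x)=\frac{N(x,m)}{D(x)}\,\frac{D(y)}{N(y)}\quad(j\notin m).$$

Step $j$ does not change this vector. Let $s^j_m=\sqrt{\rho^j_m}$ and

$$e_j(x)=|s(x)-s^j(x)|,\qquad G_j=\sum_xr(x)\,\mathrm{KL}(\rho(x)\,\|\,\rho^j(x)).$$

By (2),

$$G_j\ge\frac\kappa K\sum_xe_j(x)^2.\tag{9}$$

Superscripts $-$ and $+$ denote values just before and just after step $j$. A subscript $t$ indicates the sweep.

LEMMA A.4. *With either kind of weights,*

$$\frac1T\sum_{t=1}^T\sum_{j=1}^dE_0(G^-_{t,j}+G^+_{t,j})\le C\Big(\frac1T+\frac Kn\Big).\tag{10}$$

*Moreover, from any state and for any $\varepsilon>0$,*

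$$P_0\big(\max_xe_j^+(x)>\varepsilon\big)\le2^{d+1}K\exp(-\varepsilon^2\kappa b/2^{d+2}).\tag{11}$$

PROOF. Within a fiber $y$, let $q_m=N(\cdot,m)/N(y,m)$ and $\bar q=N(\cdot)/N(y)$, omitting patterns with $N(y,m)=0$. The contribution of $y$ to $nG_j$ is

$$D(y)\,\mathrm{KL}(q\|\bar q)+\sum_{m\ni j}N(y,m)\,\mathrm{KL}(q_m\|\bar q).$$

Replacing $\bar q$ by $\theta$ increases this expression by $N(y)\mathrm{KL}(\bar q\|\theta)\ge0$.

After the step, multinomial sampling and $\mathrm{KL}\le\chi^2$ give

$$N(y,m)\,E_0\mathrm{KL}(q_m\|\theta)\le k-1,$$

where here and below we also condition on the state before the step. The donor term vanishes for uniform weights. For Dirichlet weights, $E_0[1/\theta(x)]=(D(y)-1)/(D(x)-1)$, and so

$$D(y)\,E_0\mathrm{KL}(q\|\theta)\le\sum_{x\in y}\Big(\frac{D(x)^2}{D(x)-1}-D(x)\Big)\le2k.$$

There are $K/k$ fibers. Hence $E_0G_j^+\le2^dK/n$.

Now let $J=\sum_{x,m}Q(x,m)\log\rho_m(x)$, which lies in $[-d\log2,0]$. The difference

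$$J-G_j=\sum_{x,m}Q(x,m)\log\rho_m^j(x)$$

is unchanged by step $j$. Indeed, donors do not move, and for $m\ni j$ the function $\rho_m^j$ is constant on fibers. Thus $G_j^--G_j^+=J^--J^+$. Summing over all steps telescopes and proves (10).

For (11), consider after the step the vectors

$$v=\Big(\sqrt{D(x)},\big(\sqrt{N(x,m)}\big)_{m\ni j}\Big),\qquad w=\sqrt{\theta(x)}\Big(\sqrt{D(y)},\big(\sqrt{N(y,m)}\big)_{m\ni j}\Big).$$

Combining the coordinates with $j\notin m$ shows that $e_j^+(x)=\big|v/|v|-w/|w|\big|$. By (1),

$$e_j^+(x)^2\le4|v-w|^2/(\kappa b).$$

The sum $|v-w|^2$ has at most $2^d$ terms. Each satisfies the tail bound of Lemma A.1, applied conditionally on $\theta$ for the recipient terms. A union bound proves (11). □

For Dirichlet weights a second entropy decreases, this time that of the law of the chain. The Gibbs representation in the next proof is an instance of the compatibility described in [9].

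LEMMA A.5. *With Dirichlet weights, let $\mu^-_{t,j}$ and $\mu^+_{t,j}$ be the laws of $z$ before and after step $j$ of sweep $t$. Then*

$$\sum_{t\ge1}\sum_{j=1}^d\mathrm{KL}(\mu^-_{t,j}\,\|\,\mu^+_{t,j})\le2n\log n.$$

PROOF. Integrating out $\theta$, a specified assignment of the recipients to cells has probability

$$\prod_y\frac{\Gamma(D(y))}{\Gamma(N(y))}\prod_{x\in y}\frac{\Gamma(N(x))}{\Gamma(D(x))},$$

where $N(x)$ denotes the resulting count. Only the factors $\Gamma(N(x))$ depend on the assignment. Step $j$ therefore redraws the missing $j$th bins from their conditional law under

$$\Pi(z)\propto\prod_x\Gamma(N(x)).$$

The chain rule gives

$$\mathrm{KL}(\mu^-_{t,j}\|\Pi)=\mathrm{KL}(\mu^-_{t,j}\|\mu^+_{t,j})+\mathrm{KL}(\mu^+_{t,j}\|\Pi).$$

There are at most $K^n$ states, and $1\le\prod_x\Gamma(N(x))\le n^n$. So the initial relative entropy is at most $n\log(Kn)\le2n\log n$. Summing over the steps proves the lemma. □

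PROOF OF THEOREM 1. Fix a sweep $t$, and put

$$\sigma(x)=\sum_{j=1}^d\big(e_j^-(x)+e_j^+(x)\big).$$

Step $j$ moves $s(x)$ by at most $e_j^-(x)+e_j^+(x)$. At the end of the sweep, therefore,

$$|s(x)-s^j(x)|\le\sigma(x)\qquad\text{for all }j,$$

where $s^j$ is taken at step $j$ of that sweep.

Let $A_j$ denote uniform averaging over $x_j$, and define the observable family $\gamma_m=(\prod_{j\in m}A_j)s_m$. For $j\in m$ we have $A_js_m^j=s_m^j$, and hence

$$s_m-\gamma_m=\sum_{j\in m}\Big(\prod_{l\in m,\ l<j}A_l\Big)(I-A_j)(s_m-s_m^j).$$

It follows that $e=|s-\gamma|$ satisfies

$$\|e\|\le2^{d+1}d\,\|\sigma\|,\tag{12}$$

both in the supremum norm and in the $L^2$ norm of the uniform law on cells.

Let $\varepsilon_1=\varepsilon_0/(2^{d+2}d^2)$. Let $B_t$ be the event that some $e_j^\pm(x)$ in sweep $t$ exceeds $\varepsilon_1$. Outside $B_t$, (12) gives $\max e\le\varepsilon_0$, so (4) applies. Using $r^*\le4p_+/K$, the $L^2$ version of (12), and (9), we obtain

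$$R_t\le C\sum_j(G^-_{t,j}+G^+_{t,j})+2S^*+\mathbf 1_{B_t}.\tag{13}$$

On $B_t$ this holds because $R_t\le1$.

*Part* (a). By (9), $\mathbf 1_{B_t}\le CK\sum_j(G^-_{t,j}+G^+_{t,j})$. Thus (10) and (13) give

$$\frac1T\sum_{t=1}^TE_0R_t\le C\Big(\frac{K^2}n+\frac KT\Big)+2S^*.\tag{14}$$

For either choice of $\tau$, the left side bounds $E_0R_\tau$. Average over the data, using Lemma A.2 and $R_\tau\le1$ on $\mathcal E^c$. Theorem 2 then gives the first claim.

Every cell contains a complete record, so one sweep can take any state to any other. Hence $E_0R_t$ converges as $t\to\infty$, and its limit equals the limit of the averages in (14). Bounded convergence and Theorem 2 give the second claim.

*Part* (b). Let $F_j$ be the set of states with $\max_xe_j(x)>\varepsilon_1$. By (11), $\mu^+_{t,j}(F_j)\le CKe^{-2\lambda}$ with $\lambda=cn/K$. The variational formula for relative entropy, applied to $\lambda\mathbf 1_{F_j}$, gives

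$$\lambda\,\mu^-_{t,j}(F_j)\le\mathrm{KL}(\mu^-_{t,j}\|\mu^+_{t,j})+CKe^{-\lambda}.$$

Therefore

$$P_0(B_t)\le\frac{CK}n\sum_j\mathrm{KL}(\mu^-_{t,j}\|\mu^+_{t,j})+\frac Cn.$$

Combining this with Lemma A.5, (10) and (13),

$$\frac1T\sum_{t=1}^TE_0R_t\le C\Big(\frac Kn+\frac{K\log n}T\Big)+2S^*.\tag{15}$$

The bound on $EL_\tau$ follows as in part (a).

It remains to treat a fixed sweep. Let $\mu_t$ be the law of $z$ after sweep $t$. The triangle inequality and Lemma A.5 give

$$\sum_{t\ge0}H^2(\mu_t,\mu_{t+1})\le2dn\log n.$$

The terms are nonincreasing, since a Markov kernel contracts Hellinger distance. Consequently, for $t,i\ge1$,

$$H^2(\mu_t,\mu_{t+i})\le\frac{2d\,i^2n\log n}t.$$

For $0\le g\le1$ we have $\int g\,d\mu\le2\int g\,d\nu+2H^2(\mu,\nu)$. With $\ell=\lceil n\log n\rceil$, this yields

$$E_0R_t\le\frac2\ell\sum_{i=1}^\ell E_0R_{t+i}+\frac{4d\,\ell^2n\log n}t.$$

Since (15) holds from every starting state, it applies to the chain restarted at sweep $t$. So the first term is at most $CK/n+4S^*$. For $t\ge n^5$ the second is at most $C/n$. Lemma A.2 and Theorem 2 complete the proof. □

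PROOF OF COROLLARY 1. In both parts, (A3) holds for large $n$. Every lower orthant lies between two unions of cells whose difference has probability at most $dp_+/k$. The completed empirical measure agrees with $\hat f$ on unions of cells. The two distribution functions therefore differ by at most $H(\hat f,p)+dp_+/k$, and (i) follows from Theorem 1. For (ii), substitute $\omega\le Ak^{-\beta}$ in Theorem 1(b). □

PROOF OF THEOREM 3. With $k$ fixed, every cell contains order $n$ complete records with probability tending to one. By the law of large numbers and induction over the steps, the table $Q$ converges in probability at each fixed step to a deterministic table. In the limiting recursion, recipients in each fiber are redistributed in proportion to the donors. The limiting tables are invariant under relabeling the bins simultaneously in all three coordinates.

Rescale so that each of the four patterns has mass one. Call a cell *diagonal* if its three indices agree. Let *plane $l$* consist of the cells whose two indices other than the $l$th agree with each other but differ from the $l$th. For the pattern that observes only coordinate $i$, let $\Delta_i$ be the diagonal mass and $W_i^l$ the mass on plane $l$. Initially $\Delta_i=1$ and $W_i^l=0$.

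We claim that the bounds

$$W_i^l\le3/k,\qquad W_i^i\le1/k\tag{16}$$

are preserved by any step that begins with all $\Delta_i\ge0.9$. In step $j$ the donors are the complete records and pattern $j$, and the recipients are the patterns $i\ne j$. Complete records put mass at most $1/k$ on each plane. There are two kinds of fibers, and by symmetry all fibers of one kind have the same proportions.

Fibers whose two fixed indices agree make up the diagonal and plane $j$. In these fibers, the fraction of donors off the diagonal is at most

$$\frac{W_j^j+1/k}{\Delta_j}\le\frac3k.$$

So after the step $W_i^j\le3/k$, and $\Delta_i$ has decreased by at most $3/k$.

The remaining fibers contain the planes $l\ne j$. They carry mass at most $0.1$ of each recipient pattern, and complete mass $(k-1)/k\ge1/2$. After the step, therefore,

$$W_i^l\le0.1\cdot\frac{3/k+1/k}{1/2}\le\frac1k\qquad(l\ne j).$$

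This includes $l=i$. Pattern $j$ does not move, so (16) is preserved.

Each incomplete pattern is a recipient twice per sweep. By induction, $\Delta_i\ge1-6t/k\ge0.9$ after every sweep $t\le k/60$. The limiting completed table thus has diagonal mass at least $0.9\cdot3/4$, whereas the true table has diagonal mass $k^{-2}$. Their squared Hellinger distance is at least

$$(\sqrt{0.675}-1/60)^2>1/2,$$

which proves the theorem. □
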